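\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sx}{\mathsf{x}}
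\newcommand{\sy}{\mathsf{y}}

\title[Associativity conditions for $P$-graphs]{On the associativity conditions for higher-rank graphs over arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hazlewood, Raeburn, Sims and Webster builds a $k$-graph from a coloured graph whose
squares satisfy one associativity condition for each triple of colours. We extend their
construction from $\NN^k$ to every presentation of every countable monoid $P$, and determine exactly
which lists of associativity conditions make it work, both for arbitrary graphs and for graphs with
no sources. Under a chain condition, the lists which work for arbitrary graphs are precisely the
homotopy bases, and they are governed by the fundamental groups of the factorisation complexes of
$P$. For a finite presentation it follows that there is a finite list if and only if $P$ has finite
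derivation type. Graphs with no sources can admit a finite list when general graphs do not. On the
other hand, we construct a finitely presented cancellative monoid for which it is undecidable whether
a finite one-vertex graph with given factorisation rules defines a $P$-graph.
\end{abstract}

\maketitle

\section{Introduction}

A $P$-graph is a category whose morphisms have degrees in a monoid $P$, and factorise uniquely along
every factorisation of their degrees. Taking $P=\NN^k$ gives the $k$-graphs of Kumjian and Pask
\cite{KP}, and other monoids arise in the study of product systems and their $C^*$-algebras
\cite{BY,BSV,FS}. In practice one specifies a $P$-graph by giving edges of one colour for each
generator of $P$ and a factorisation rule for each relation. One then needs to know what has to be
checked.

For $k$-graphs the answer is due to Fowler and Sims \cite{FS}: the two ways of reversing the colours
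along a tri-coloured path of length three must agree. The main theorems of Hazlewood, Raeburn, Sims
and Webster \cite[Theorems~4.4 and~4.5]{HRSW} show that, under this associativity condition, the
morphisms from certain model graphs into the coloured graph form the unique $k$-graph with the given
skeleton and squares.

Sufficient conditions are known for many other monoids. Fowler and Sims treat right-angled Artin
monoids, and Buchhorn \cite{Buch} has carried the construction of \cite{HRSW} over to the
Baumslag--Solitar monoid $BS(2,1)^+$. The most general source of sufficient conditions is the theory
of homotopy bases, or coherent presentations, which began with \cite{SOK}. Extending work of Deligne
\cite{Del}, Gaussent, Guiraud and Malbos \cite{GGM} showed that a homotopy basis describes the actions
of a monoid on categories, and found such bases for Artin--Tits and Garside monoids; Curien,
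\DJ uri\'c and Guiraud \cite{CDG} did so for a large class of monoids with a Garside family. It is a
formal matter to see that a homotopy basis also suffices for $P$-graphs. But $P$-graphs are actions of
a very special kind, so this theory does not say which conditions are needed. Indeed, when $P$ is a
group none are needed, although there may be no finite homotopy basis.

In Section~\ref{sec:main} we settle this question for every presentation of every countable monoid.
Theorem~\ref{thm:structure} extends the explicit construction of \cite{HRSW}.
Theorem~\ref{thm:criterion}, our principal result, says that an associativity condition follows from
a given list if and only if it lies in an explicitly described normal subgroup of a fundamental group
of the Squier complex. It gives a similar criterion for graphs with no sources. The proof builds a
coloured graph from a suitable covering of the Squier complex; the model for this is the universal
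$2$-cover of Guba and Sapir \cite{GS}, which corresponds to the universal covering.

In Section~\ref{sec:topology} we impose a chain condition, which holds for all homogeneous
presentations. We show that a list is then sufficient if and only if it is a homotopy basis, and that
the conditions needed in degree $p$ are measured by the fundamental group of the complex of
factorisations of $p$. This is a nonabelian analogue of the formula of Laudal and Sletsj\o e \cite{LS}
for the Betti numbers of a monoid algebra. For a finite presentation, we deduce that the skeletons of
$P$-graphs can be described by finitely many first-order conditions of any kind if and only if $P$ has
finite derivation type. We also find all the sufficient lists for Artin--Tits monoids, including
$\NN^k$.

Section~\ref{sec:sources} concerns graphs with no sources, where the picture changes. If the
generators of $P$ divide a central element, then one condition for each relation and one further
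condition are enough, whether or not $P$ has finite derivation type. It is natural to hope that
finitely many conditions always suffice for the finite graphs with no sources which are used to build
unital $C^*$-algebras. Our last theorem shows that in general there is not even an algorithm.

\section{Background}

We use the conventions of \cite{HRSW} for directed graphs $E=(E^0,E^1,r,s)$. In particular, graphs
are countable, paths $x_1\dots x_n$ satisfy $s(x_i)=r(x_{i+1})$, and $E^*$ is the category of finite
paths, with the vertices as paths of length zero.

Throughout, $P$ is a monoid with a fixed countable presentation $\lan S\mid R\ran$. We write $S^*$ for
the set of words in $S$, $\emptyset$ for the empty word, and $\ov w\in P$ for the value of a word $w$.
Each relation $\rho\in R$ has two sides $\rho^-,\rho^+\in S^*$. A \emph{$P$-graph} is a countable
category $\Lambda$ with a functor $d:\Lambda\to P$ such that, whenever $d(\lambda)=pq$, there are
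unique $\mu,\nu$ with $\lambda=\mu\nu$, $d(\mu)=p$ and $d(\nu)=q$. We put $\Lambda^p=d^{-1}(p)$. Since
$r(\lambda)\lambda=\lambda s(\lambda)$, the morphisms of degree $1$ are the identities.

The \emph{Squier complex} $D$ has vertex set $S^*$, and an edge $a\rho b:a\rho^-b\to a\rho^+b$ for all
$a,b\in S^*$ and $\rho\in R$. A \emph{derivation} is an edge path in $D$, in which edges may be used in
either direction, and a \emph{loop} is a closed derivation. We write $\beta\circ\alpha$ for $\alpha$
followed by $\beta$. Words act on derivations on both sides. For each pair of edges $\alpha:a\to a'$
and $\beta:b\to b'$, the complex $D$ has a $2$-cell which imposes
\begin{equation}\label{eq:interchange}
(a'\beta)\circ(\alpha b)=(\alpha b')\circ(a\beta).
\end{equation}
We identify homotopic derivations. Then \eqref{eq:interchange} holds for all derivations
$\alpha,\beta$, and we denote the common value by $\alpha\beta:ab\to a'b'$. This product is
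associative and satisfies
$(\alpha'\circ\alpha)(\beta'\circ\beta)=(\alpha'\beta')\circ(\alpha\beta)$.

The words with value $p$ are the vertices of a component $D_p$ of $D$. We choose a base point $w_p$
and put $\pi_p=\pi_1(D_p,w_p)$. A loop at any vertex of $D_p$ determines a conjugacy class in $\pi_p$,
so it makes sense to say that it belongs to a normal subgroup. A set $\Gamma$ of loops is a
\emph{homotopy basis} if each $\pi_p$ is normally generated by the loops $a\gamma b$ in $D_p$ with
$\gamma\in\Gamma$ and $a,b\in S^*$. If the presentation is finite, then $P$ has \emph{finite
derivation type} when there is a finite homotopy basis. This does not depend on the choice of finite
presentation \cite{SOK}.

\section{Coloured graphs and associativity conditions}

An \emph{$S$-coloured graph} is a graph $E$ with a map $c:E^1\to S$, which we extend to
$c:E^*\to S^*$. We write $E(w)$ for the set of paths of colour $w$, so that $E(\emptyset)=E^0$, and
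$vE(w)$ for the set of those with range $v$. We say that $E$ is \emph{row-finite} if $vE(t)$ is finite
for all $v\in E^0$ and $t\in S$, and that it has \emph{no sources} if these sets are all nonempty.

A \emph{complete collection of cells} $\Cc$ in $E$ is a family of bijections
$\theta_\rho:E(\rho^-)\to E(\rho^+)$, for $\rho\in R$, which preserve ranges and sources. We call
$(E,\Cc)$ a \emph{system}. The edge $a\rho b$ of $D$ acts on paths by applying $\theta_\rho$ to the
middle segment. This action respects \eqref{eq:interchange}, so every derivation $\alpha:a\to a'$ gives
a range- and source-preserving bijection $\theta_\alpha:E(a)\to E(a')$, and
$\theta_{\alpha\beta}(xy)=\theta_\alpha(x)\theta_\beta(y)$.

\begin{defn}
A system \emph{satisfies} a loop $\gamma$ if $\theta_\gamma$ is the identity, and is
\emph{associative} if it satisfies every loop. A loop is a \emph{consequence} of a set $\Gamma$ of loops
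if it is satisfied by every system which satisfies $\Gamma$. We call $\Gamma$ \emph{sufficient} for a
class of systems if every system in the class which satisfies $\Gamma$ is associative. If no class is
mentioned, we mean the class of all systems.
\end{defn}

The model graphs of \cite{HRSW} have analogues over any monoid, provided that a vertex records both
halves of a factorisation.

\begin{example}\label{eg:model}
For $p\in P$, let $E_p$ have vertices $(p',p'')$ with $p'p''=p$, and edges $(p',t,p'')$ with $t\in S$
and $p'\,\ov t\,p''=p$. Such an edge has colour $t$, range $(p',\ov tp'')$ and source $(p'\ov t,p'')$.
Whenever $p'\,\ov u\,p''=p$ there is a unique path $\lan p',u,p''\ran$ of colour $u$ with range
$(p',\ov up'')$ and source $(p'\ov u,p'')$, and every path has this form. For $P=\NN^k$ and
$m\in\NN^k$, the graph $E_m$ is the graph $E_{k,m}$ of \cite{HRSW}.
\end{example}

A colour-preserving graph morphism $\lambda:E_p\to E$ is \emph{$\Cc$-compatible} if
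\[
\theta_\rho(\lambda\lan p',\rho^-,p''\ran)=\lambda\lan p',\rho^+,p''\ran
\qquad\text{whenever }p'\,\ov{\rho^-}\,p''=p.
\]
If $p=p'qp''$, then $(q',t,q'')\mapsto(p'q',t,q''p'')$ and the corresponding formula on vertices define
a morphism $E_q\to E_p$. We denote its composite with $\lambda$ by $\lambda|_{p',q,p''}$.

A path determines its initial segments. The next definition records the effect of this on loops.

\begin{defn}\label{def:split}
A normal subgroup $N$ of $\pi_p$ is \emph{split} if, for all loops $\alpha$ at $a$ and $\beta$ at $b$
with $\ov{ab}=p$,
\[
\alpha\beta\in N\ \Longrightarrow\ \alpha b\in N.
\]
Intersections of split subgroups are split. So for each set $\Gamma$ of loops there is a smallest split
subgroup $N_p(\Gamma)$ containing every loop $a\gamma b$ in $D_p$ with $\gamma\in\Gamma$.
\end{defn}

To deal with graphs which have no sources, we adjoin a letter $\omega$ and form the presentation
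\begin{equation}\label{eq:omega}
\lan S\cup\{\omega\}\mid R,\ t\omega=\omega\ (t\in S)\ran.
\end{equation}
The words $w\omega$ with $w\in S^*$ all lie in the component of $\omega$ in its Squier complex. We write
$N_\omega(\Gamma)$ for the subgroup of Definition~\ref{def:split} for this component.

\section{From coloured graphs to \texorpdfstring{$P$}{P}-graphs}\label{sec:main}

In this section we construct the $P$-graph of an associative system, and determine which sets of loops
guarantee associativity. We start with the passage from $P$-graphs to systems.

\begin{defn}\label{def:skeleton}
Let $\Lambda$ be a $P$-graph. Let $E_\Lambda$ have the objects of $\Lambda$ as vertices, and a copy of
$\Lambda^{\ov t}$ as its edges of colour $t$. By the factorisation property, composition is a bijection
$\phi_w:E_\Lambda(w)\to\Lambda^{\ov w}$ for each word $w$. Let $\Cc_\Lambda$ consist of the maps
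$\theta_\rho=\phi_{\rho^+}^{-1}\circ\phi_{\rho^-}$. We call $(E_\Lambda,\Cc_\Lambda)$ the
\emph{skeleton} of $\Lambda$.
\end{defn}

\begin{notation}
For a system $(E,\Cc)$, let $\Lambda_{(E,\Cc)}$ be the disjoint union over $p\in P$ of the sets of
$\Cc$-compatible morphisms $\lambda:E_p\to E$. Put $d(\lambda)=p$, $r(\lambda)=\lambda(1,p)$ and
$s(\lambda)=\lambda(p,1)$. For $x,y\in E^*$ we write $x\sim y$ if $y=\theta_\alpha(x)$ for some
derivation $\alpha$.
\end{notation}

Our first theorem extends the construction of \cite{HRSW}, and reduces the recognition of skeletons to
associativity.

\begin{theorem}\label{thm:structure}
A system $(E,\Cc)$ is isomorphic to the skeleton of a $P$-graph if and only if it is associative.
Suppose that it is. For $\mu,\nu\in\Lambda_{(E,\Cc)}$ of degrees $p,q$ with $s(\mu)=r(\nu)$, there is a
unique $\mu\nu\in\Lambda_{(E,\Cc)}$ of degree $pq$ such that $(\mu\nu)|_{1,p,q}=\mu$ and
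$(\mu\nu)|_{p,q,1}=\nu$. With this composition $\Lambda_{(E,\Cc)}$ is a $P$-graph whose skeleton is
isomorphic to $(E,\Cc)$. It is isomorphic to $E^*/{\sim}$, and to every other $P$-graph with this
skeleton.
\end{theorem}

Our second theorem says exactly what must be checked. It makes no assumption on the monoid or on its
presentation.

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a set of loops in $D$, and let $\delta$ be a loop in $D_p$.
\begin{enumerate}
\item The loop $\delta$ is a consequence of $\Gamma$ if and only if $\delta\in N_p(\Gamma)$.
\item The loop $\delta$ is satisfied by every system with no sources which satisfies $\Gamma$ if and
only if $\delta\omega\in N_\omega(\Gamma)$.
\end{enumerate}
In particular, the systems satisfying $\Gamma$ are precisely the skeletons of $P$-graphs if and only if
$N_p(\Gamma)=\pi_p$ for all $p\in P$.
\end{theorem}

The main work is to produce systems in which prescribed conditions hold and others fail.

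\begin{prop}\label{prp:realise}
Let $N$ be a split subgroup of $\pi_p$. There is a system $(E,\Cc)$ such that
\begin{enumerate}
\item it satisfies a loop $\gamma$ whenever every loop $a\gamma b$ in $D_p$ belongs to $N$;
\item every loop in $D_p$ which it satisfies belongs to $N$; and
\item $E$ is finite if $D_p$ has finitely many vertices and $N$ has finite index.
\end{enumerate}
\end{prop}
\begin{proof}
For a vertex $w$ of $D_p$, let $H(w)$ be the set of derivations $h:w_p\to w$, with $h$ and $h'$
identified when $h^{-1}\circ h'\in N$. Derivations act on these sets by composition. Since $N$ is
normal, a loop at $w$ fixes one element of $H(w)$ if and only if it fixes them all, and this happens if
and only if it belongs to $N$.

For a word $u$, let $X(u)$ be the set of symbols $[a,u,b;h]$ with $\ov{aub}=p$ and $h\in H(aub)$, modulo
the equivalence relation
\begin{equation}\label{eq:identify}
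[a,u,b;h]=[a',u,b';(\alpha u\beta)\circ h]
\qquad\text{for }\alpha:a\to a',\ \beta:b\to b'.
\end{equation}
There are well-defined maps $r,s:X(u)\to X(\emptyset)$ given by
\[
r[a,u,b;h]=[a,\emptyset,ub;h]\quad\text{and}\quad s[a,u,b;h]=[au,\emptyset,b;h].
\]

\begin{claim}\label{claim:paths}
The map $[a,uu',b;h]\mapsto\big([a,u,u'b;h],[au,u',b;h]\big)$ is a bijection of $X(uu')$ onto
$\{(x,y)\in X(u)\times X(u'):s(x)=r(y)\}$.
\end{claim}

For surjectivity, suppose that $x=[a,u,b;h]$ and $y=[a',u',b';h']$ satisfy $s(x)=r(y)$. Then
$h'=(\alpha\beta)\circ h$ for some $\alpha:au\to a'$ and $\beta:b\to u'b'$. Put
$h''=(au\beta)\circ h$. Then $h'=(\alpha u'b')\circ h''$, so $[a,uu',b';h'']$ maps to $(x,y)$.

For injectivity, suppose that $[a,uu',b;h]$ and $[a',uu',b';h']$ have the same image. Then
$\ov a=\ov{a'}$ and $\ov b=\ov{b'}$, so by \eqref{eq:identify} we may assume that $a=a'$ and $b=b'$.
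There are now loops $\alpha,\beta,\alpha',\beta'$ at $a$, $u'b$, $au$, $b$ respectively such that
\[
h'=(\alpha u\beta)\circ h=(\alpha'u'\beta')\circ h.
\]
Hence $N$ contains
\[
(\alpha'u'\beta')^{-1}\circ(\alpha u\beta)
=\big((\alpha')^{-1}\circ(\alpha u)\big)\big((u'\beta')^{-1}\circ\beta\big),
\]
which is the product of a loop at $au$ and a loop at $u'b$. Since $N$ is split, it contains
$\big((\alpha')^{-1}\circ(\alpha u)\big)u'b$, and so
$(\alpha'u'b)\circ h=(\alpha uu'b)\circ h$. Applying $auu'\beta'$ to both sides gives
$h'=(\alpha uu'\beta')\circ h$. Thus $[a,uu',b;h']=[a,uu',b;h]$, and Claim~\ref{claim:paths} is proved.

Let $E$ have vertex set $X(\emptyset)$, and let $X(t)$ be its set of edges of colour $t$. By
Claim~\ref{claim:paths} and induction, we may identify $E(u)$ with $X(u)$ for all $u$, in such a way
that the map of the claim factorises paths. For a derivation $\gamma:u\to u'$ put
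\begin{equation}\label{eq:theta}
\theta_\gamma[a,u,b;h]=[a,u',b;(a\gamma b)\circ h].
\end{equation}
This is well defined by \eqref{eq:interchange}, it respects composition and inverses, and it preserves
ranges and sources by \eqref{eq:identify}. So the $\theta_\rho$ for $\rho\in R$ form a complete
collection $\Cc$. If $\gamma=a'\rho b'$, then \eqref{eq:identify} shows that \eqref{eq:theta} fixes the
initial segment of colour $a'$ and the final segment of colour $b'$ of each path, and it applies
$\theta_\rho$ to the middle segment. So \eqref{eq:theta} is the action of derivations determined by
$\Cc$. This gives~(1), and (3) is clear from the construction.

For (2), suppose that $(E,\Cc)$ satisfies a loop $\delta$ at $w\in D_p$, and fix $h\in H(w)$. Then
$[\emptyset,w,\emptyset;\delta\circ h]=[\emptyset,w,\emptyset;h]$, so
$\delta\circ h=(\alpha w\beta)\circ h$ for some loops $\alpha,\beta$ at $\emptyset$. By
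\eqref{eq:interchange}, the products $\alpha(\alpha^{-1}w)$ and $(w\beta)\beta^{-1}$ are trivial. Since
$N$ is split, it contains $\alpha w$ and $w\beta$, and hence $\alpha w\beta$. So $\delta\circ h=h$ and
$\delta\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
In the skeleton of a $P$-graph $\Lambda$ we have $\theta_\alpha=\phi_{w'}^{-1}\circ\phi_w$ for every edge
$\alpha:w\to w'$ of $D$, and hence for every derivation. So the skeleton is associative, and
composition induces an isomorphism $E_\Lambda^*/{\sim}\cong\Lambda$. In particular, the skeleton
determines $\Lambda$.

Now let $(E,\Cc)$ be associative. The relation $\sim$ is a congruence on $E^*$, so
$\Sigma=E^*/{\sim}$ is a category with object set $E^0$, and $d[x]=\ov{c(x)}$ is a functor. Since $D_p$
is connected and every loop is satisfied, each class of degree $p$ contains exactly one path of each
colour $w\in D_p$. Applying this to words $a$, $b$ and $ab$ shows that $\Sigma$ has the factorisation
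property. Applying it to the generators and to the sides of the relations identifies the skeleton of
$\Sigma$ with $(E,\Cc)$.

It remains to identify $\Sigma$ with $\Lambda_{(E,\Cc)}$. Fix $\xi\in\Sigma^p$. When
$p=p'\,\ov u\,p''$, let $\lambda_\xi\lan p',u,p''\ran$ be the path of colour $u$ which represents the
middle term in the corresponding factorisation of $\xi$. By uniqueness of factorisations this
assignment respects concatenation, so it is a morphism $\lambda_\xi:E_p\to E$, and it is
$\Cc$-compatible by the definition of $\sim$. We recover $\xi$ as the class of
$\lambda_\xi\lan1,w_p,1\ran$. Conversely, every $\Cc$-compatible $\lambda:E_p\to E$ satisfies
\[
\lambda\lan1,w,1\ran=\theta_\alpha(\lambda\lan1,w_p,1\ran)\qquad\text{for all }\alpha:w_p\to w.
\]
Each vertex and edge of $E_p$ lies on some $\lan1,w,1\ran$, so $\lambda$ is determined by any one of the
paths $\lambda\lan1,w,1\ran$. Hence $\xi\mapsto\lambda_\xi$ is a bijection, and it preserves degrees,
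ranges and sources. Finally, $\lambda_{\xi\eta}$ restricts to $\lambda_\xi$ and $\lambda_\eta$. It is the
only compatible morphism which does, because these restrictions determine its value on
$\lan1,ab,1\ran$ when $\ov a=d(\xi)$ and $\ov b=d(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(1) Suppose that $(E,\Cc)$ satisfies $\Gamma$. The loops in $D_p$ which it satisfies form a normal
subgroup containing the loops $a\gamma b$ with $\gamma\in\Gamma$. If it satisfies $\alpha\beta$, where
$\alpha,\beta$ are loops at $a,b$, then $\theta_\alpha(x)\theta_\beta(y)=xy$ for all composable
$x\in E(a)$ and $y\in E(b)$. Hence $\theta_\alpha(x)y=xy$, and it satisfies $\alpha b$. So this subgroup
is split, and contains $N_p(\Gamma)$. Conversely, Proposition~\ref{prp:realise} with $N=N_p(\Gamma)$
gives a system which satisfies $\Gamma$ and satisfies no loop in $D_p$ outside $N_p(\Gamma)$.

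(2) By (1), it is enough to show that some system with no sources satisfies $\Gamma$ but not $\delta$ if
and only if some system over \eqref{eq:omega} satisfies $\Gamma$ but not $\delta\omega$.

Given a system of the first kind, fix $v_0\in E^0$, and for each $v\in E^0$ add countably infinitely
many edges of colour $\omega$ with range $v$ and source $v_0$. Since there are no sources, $vE(t\omega)$
and $vE(\omega)$ are both countably infinite, and we take any bijections between them as the new cells.
Every path extends by an edge of colour $\omega$, so $\delta\omega$ is not satisfied.

Given a system of the second kind, let $V=\{v:vE(\omega)\ne\emptyset\}$. The cells for $t\omega=\omega$
show that $v\in V$ if and only if some edge in $vE(t)$ has its source in $V$. So the paths with colour in
$S^*$ and source in $V$ are the paths of an $S$-coloured subgraph with vertex set $V$ and no sources. The
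$\theta_\rho$ restrict to this subgraph, and it satisfies $\Gamma$ but not $\delta$.

The last assertion follows from (1) and Theorem~\ref{thm:structure}.
\end{proof}

\begin{example}\label{eg:group}
If $P$ is a group, then the empty set is sufficient. Indeed, let $\gamma$ be a loop at $w$ and choose $b$
with $\ov b=\ov w^{-1}$. In any system, the range map is a bijection from each of $E(wb)$ and $E(bw)$ onto
$E^0$. So $\gamma b$ is satisfied, and every path extends by one of colour $b$. Hence $\gamma$ is
satisfied. However, finite derivation type implies the homological condition $FP_3$ \cite{CO}, and
Stallings \cite{Sta} found a finitely presented group which is not of type $FP_3$. So a sufficient set
need not be a homotopy basis.
\end{example}

\section{Topology of factorisations}\label{sec:topology}

We call $q$ a \emph{proper factor} of $p$ if $p=p'qp''$ with $(p',p'')\neq(1,1)$. The presentation is
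\emph{well founded} if both sides of every relation are nonempty, and there is no infinite sequence in
$P$ in which each term is a proper factor of its predecessor. Then only the empty word has value $1$, and
$D_1$ is a point. The main examples are \emph{homogeneous} presentations, in which the generators have
positive integer weights and the two sides of each relation have the same positive weight.

Let $W_p$ be the normal subgroup of $\pi_p$ generated by the loops $a\gamma b$ in $D_p$ for which $\gamma$
is any loop and $ab\neq\emptyset$. Put $G_p=\pi_p/W_p$, and let $G_p(\Gamma)$ be the quotient of $G_p$ by
the normal subgroup generated by the elements of $\Gamma$ which lie in $D_p$.

\begin{theorem}\label{thm:wf}
Suppose that the presentation is well founded. For a set $\Gamma$ of loops, the following are
equivalent:
\begin{enumerate}
\item $\Gamma$ is sufficient;
\item $G_p(\Gamma)$ is trivial for every $p\in P$;
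\item $\Gamma$ is a homotopy basis.
\end{enumerate}
If in addition each $D_p$ has finitely many vertices, then $\Gamma$ is sufficient for finite systems if
and only if it is sufficient for row-finite systems, and this holds if and only if no $G_p(\Gamma)$ has a
nontrivial finite quotient.
\end{theorem}
\begin{proof}
Every normal subgroup which contains $W_p$ is split. For in Definition~\ref{def:split}, either
$b\ne\emptyset$ and $\alpha b\in W_p$, or $b=\emptyset$ and $\alpha b=\alpha\beta$. Hence $N_p(\Gamma)$
lies in the kernel of $\pi_p\to G_p(\Gamma)$, and (1) implies (2) by Theorem~\ref{thm:criterion}.

Suppose that (2) holds, and let $M_p$ be the normal subgroup of $\pi_p$ generated by the loops $a\gamma b$
with $\gamma\in\Gamma$. If $M_q=\pi_q$ for all proper factors $q$ of $p$, then $W_p\subseteq M_p$, and (2)
gives $M_p=\pi_p$. So (3) holds by well-founded induction. That (3) implies (1) is immediate.

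For the last statement, suppose that $G_p(\Gamma)$ has a nontrivial finite quotient. The corresponding
subgroup of $\pi_p$ is split, so Proposition~\ref{prp:realise} gives a finite system which satisfies
$\Gamma$ and is not associative. Conversely, suppose that a row-finite system satisfies $\Gamma$ and is
not associative. Choose $p$ such that some loop in $D_p$ is not satisfied, but all loops in $D_q$ are
satisfied for all proper factors $q$ of $p$. Then $\pi_p$ acts nontrivially on one of the finite sets
$vE(w_p)$, and this action factors through $G_p(\Gamma)$.
\end{proof}

We now compute $G_p$ from the monoid itself. For $p\ne1$, the \emph{factorisation complex} $F_p$ has an
$n$-simplex for each tuple $(p_0,\dots,p_{n+1})$ in $P\setminus\{1\}$ with product $p$, where $n\ge0$.
Faces are obtained by multiplying adjacent entries. By well-foundedness the partial products
$p_0\cdots p_i$ are distinct, so each simplex has distinct vertices. If $P$ is left cancellative, then
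$F_p$ is the order complex of the set of left divisors of $p$ other than $1$ and $p$.

\begin{prop}\label{prp:pi1}
Suppose that the presentation is well founded, and that $p\neq1$ is not the value of a generator or of a
side of a relation. Then $F_p$ is connected and $G_p\cong\pi_1(F_p)$.
\end{prop}
\begin{proof}
Each $w\in D_p$ has at least two letters, whose values form a simplex $\sigma(w)$. A simplex
$\tau=(p_0,\dots,p_{n+1})$ is a face of $\sigma(w)$ if and only if $w$ is a concatenation of blocks with
values $p_0,\dots,p_{n+1}$, and the blocks are then unique. Every simplex is a face of some $\sigma(w)$.
An edge $e=a\rho b$ of $D_p$ has $ab\neq\emptyset$, so it determines a simplex $\sigma(e)$ whose blocks
are the letters of $a$, the word $\rho^\pm$, and the letters of $b$. This is a face of both
$\sigma(a\rho^-b)$ and $\sigma(a\rho^+b)$. Since $D_p$ is connected, so is $F_p$.

We compare covering spaces. A covering of $F_p$ amounts to a set $L(\tau)$ for each simplex, with
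compatible bijections $L(\tau)\to L(\tau')$ for the faces $\tau'$ of $\tau$. Given one, put
$H(w)=L(\sigma(w))$, and let each edge $e$ act through $L(\sigma(e))$. If $e$ rewrites inside a block of
$\tau$, then $\tau$ is a face of $\sigma(e)$, so $e$ also acts through $L(\tau)$. Hence a closed edge path
which only rewrites inside the blocks of one simplex acts trivially. The boundaries of the $2$-cells
\eqref{eq:interchange} and the generators of $W_p$ have this form. So $H$ is a covering of $D_p$ on which
$W_p$ acts trivially.

Conversely, let $H$ be such a covering, and fix $\tau$. If $\tau$ is a face of $\sigma(w)$ and of
$\sigma(w')$, there is a derivation $\alpha_0\cdots\alpha_{n+1}:w\to w'$ which rewrites each block
separately. It is unique modulo $W_p$, so it gives a canonical bijection $H(w)\to H(w')$. Let $L(\tau)$ be
obtained by identifying these sets. A derivation which respects the blocks of $\tau$ respects those of its
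faces, so we obtain compatible bijections $L(\tau)\to L(\tau')$. These two constructions are mutually
inverse up to natural isomorphism, and they preserve fibres. So the automorphism groups of the two fibre
functors, which are $G_p$ and $\pi_1(F_p)$, are isomorphic.
\end{proof}

For a finite presentation, a system is a structure for a finite first-order language, with symbols for
the vertices, the edges of each colour, $r$, $s$ and the graphs of the maps $\theta_\rho$.

\begin{cor}\label{cor:fdt}
For a finite well-founded presentation of $P$, the following are equivalent:
\begin{enumerate}
\item some finite set of loops is sufficient;
\item some first-order sentence holds in a system if and only if that system is the skeleton of a
$P$-graph;
\item $P$ has finite derivation type.
\end{enumerate}
If the presentation is homogeneous, these hold if and only if $F_p$ is simply connected for all but
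finitely many $p$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:wf} shows that (1) and (3) are equivalent. Being a system is expressed by one sentence,
and so is satisfying a given loop. Hence (1) implies (2). A sentence as in (2) follows from the sentences
for all the loops and the sentence defining systems, by the L\"owenheim--Skolem theorem. By compactness it
follows from finitely many of them, which gives (1). In the homogeneous case each $D_p$ is finite, so each
$G_p$ is finitely generated. By Theorem~\ref{thm:wf}, (1) then holds if and only if almost all $G_p$ are
trivial, and Proposition~\ref{prp:pi1} applies to almost all $p$.
\end{proof}

We next consider an Artin--Tits monoid $P$ with its standard presentation. We use the following facts from
\cite{BS}. The monoid is cancellative. A finite subset $T\subseteq S$ has a common right multiple if and
only if it generates a finite subgroup of the Coxeter group, in which case $T$ is called \emph{spherical}.
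It then has a least common right multiple $\Delta_T$, whose words involve exactly the letters of $T$.
There is one relation for each spherical pair $\{t,t'\}$, whose sides have value $\Delta_{\{t,t'\}}$ and
begin with $t$ and $t'$.

For a spherical triple $T=\{t,t',t''\}$, choose a loop $\gamma_T$ in $D_{\Delta_T}$ in which exactly three
steps involve the first letter, changing it from $t$ to $t'$ to $t''$ and back to $t$. That one loop for
each spherical triple gives a homotopy basis is the main theorem of \cite{GGM}. We obtain all the
sufficient sets.

\begin{cor}\label{cor:artin}
For an Artin--Tits monoid, $G_p$ is infinite cyclic and generated by $\gamma_T$ if $p=\Delta_T$ for a
spherical triple $T$, and is trivial otherwise. A set $\Gamma$ is sufficient if and only if, for each
spherical triple $T$, its elements in $D_{\Delta_T}$ generate $G_{\Delta_T}\cong\ZZ$. The same condition
is necessary for $\Gamma$ to be sufficient for finite systems.
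\end{cor}
\begin{proof}
Fix $p\neq1$, and let $S_p$ be the set of generators which left-divide $p$. By cancellation, any two words
in $D_p$ which begin with $t$ are joined by a derivation $t\alpha$, and this is unique modulo $W_p$.
Identify these words using these derivations. The remaining edges have the form $\rho b$, and by
cancellation and \eqref{eq:interchange} those with the same $\rho$ become equal. So $G_p$ is a quotient of
the fundamental group of the complete graph on $S_p$, and is normally generated by the triangles. The
triangle on $T$ is represented by $\gamma_Tb$, where $\Delta_T\ov b=p$, and this lies in $W_p$ unless
$p=\Delta_T$.

If $p=\Delta_T$, then $S_p=T$, so $\gamma_T$ generates $G_p$. The complex $F_p$ is covered by the three
subcomplexes spanned by the right multiples of $t$, $t'$ and $t''$. These and their pairwise intersections
are cones, and the triple intersection is empty. By the nerve theorem $F_p$ is homotopy equivalent to a
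circle, so $G_p\cong\ZZ$ by Proposition~\ref{prp:pi1}. Every nontrivial cyclic group has a nontrivial
finite quotient, so the rest follows from Theorem~\ref{thm:wf}.
\end{proof}

For $P=\NN^k$ the loops $\gamma_T$ are the hexagons which express the associativity condition of
\cite{HRSW}. So Theorem~\ref{thm:structure} and Corollary~\ref{cor:artin} contain
\cite[Theorems~4.4 and~4.5 and Proposition~5.2]{HRSW}. For other monoids, row-finite graphs may need fewer
conditions than general ones. Our example is an interval monoid in the sense of \cite{DW}.

\begin{example}
Let $X$ be a finite connected simplicial complex, and adjoin a least element $\hat0$ and a greatest element
$\hat1$ to its poset of nonempty faces. Take the covering pairs as generators, and as relations equate any
two distinct saturated chains with the same pair of endpoints, other than $(\hat0,\hat1)$. A strictly
increasing integer function on the poset makes this presentation homogeneous. Since $X$ is connected, all
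maximal chains have the same value $p$, and they are the vertices of $D_p$. Factorisations of $p$
correspond to chains of faces, so $F_p$ is the barycentric subdivision of $X$ and $G_p\cong\pi_1(X)$. Let
$\pi_1(X)$ be Higman's finitely presented infinite group with no nontrivial finite quotient \cite{Hig}. By
Theorem~\ref{thm:wf}, the set of all loops outside $D_p$ is sufficient for row-finite systems, but is not
sufficient.
\end{example}

\section{Graphs with no sources}\label{sec:sources}

In a system with no sources every path can be extended, so a loop $\gamma$ is satisfied as soon as some
$\gamma b$ is. This can replace infinitely many conditions by finitely many.

\begin{theorem}\label{thm:central}
Suppose that $P$ has a central element $\Delta$ which is a right multiple of every generator. Then there is
a set of at most $|R|+1$ loops which is sufficient for systems with no sources.
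\end{theorem}
\begin{proof}
Choose a word $z$ with value $\Delta$, and derivations $\kappa_t:tz\to zt$ for $t\in S$. Define
$\kappa_a:az\to za$ for all words $a$ by taking $\kappa_\emptyset$ trivial and
$\kappa_{ab}=(\kappa_ab)\circ(a\kappa_b)$. Our loops are $\kappa_z$ and
\[
\big((z\rho)\circ\kappa_{\rho^-}\big)^{-1}\circ\kappa_{\rho^+}\circ(\rho z)\qquad(\rho\in R).
\]
Fix a system with no sources which satisfies them, and write $\alpha\equiv\beta$ when
$\theta_\alpha=\theta_\beta$. The loops indexed by $R$, together with \eqref{eq:interchange}, give
$(z\alpha)\circ\kappa_a\equiv\kappa_{a'}\circ(\alpha z)$ for every edge $\alpha:a\to a'$, and hence for
every derivation. Since $\kappa_z$ is satisfied, so is each $\kappa_{z^n}$. Thus every loop $\alpha$ at
$z^n$ has $z\alpha\equiv\alpha z$, and hence $z^n\alpha\equiv\alpha z^n$. This says that
$x\theta_\alpha(y)=\theta_\alpha(x)y$ for all composable $x,y\in E(z^n)$. Since there are no sources,
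$\alpha$ is satisfied.

If $pq=\Delta^n$ and $\ov tq'=\Delta$, then $p\ov tq'q=\Delta^{n+1}$. So every element left-divides a power
of $\Delta$. For each loop $\gamma$, therefore, some $\gamma b$ is conjugate to a loop at some $z^n$. Hence
$\gamma b$ is satisfied, and so is $\gamma$.
\end{proof}

\begin{example}
Let $H$ be the group of Stallings from Example~\ref{eg:group}. Take a finite monoid presentation of $H$
which includes, for each generator $t$, a relation $tt'=1$ with $t'$ a generator. Add a generator $z$ which
commutes with the others, and pad the shorter side of each relation with copies of $z$. This gives a
homogeneous presentation of a monoid $P$, to which Theorem~\ref{thm:central} applies with $\Delta=z^2$.
Inverting $z$ gives $H\times\ZZ$, and localisation at a central element is exact. So if $P$ had type $FP_3$,
then so would $H\times\ZZ$ and its retract $H$. Hence $P$ does not have finite derivation type \cite{CO}.
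Thus finitely many loops suffice for systems with no sources, while by Corollary~\ref{cor:fdt} no
first-order sentence describes the skeletons of all $P$-graphs.
\end{example}

There is no such result for general monoids, even if we consider only finite graphs with one vertex.

\begin{theorem}\label{thm:undecidable}
There is a cancellative monoid $P$, with a finite presentation in which all sides of relations have length
two, such that no algorithm decides whether a finite system with one vertex and no sources is the skeleton
of a $P$-graph. In particular, no finite set of loops is sufficient for these systems.
\end{theorem}

The construction uses two ideas from the theory of computation: Bennett's method of making a computation
reversible by recording its steps and later undoing them \cite{Ben}, and Barrington's use of a commutator
to test a conjunction \cite{Bar}.

Let $i$ range over $\ZZ/4\ZZ$ and $\varepsilon$ over $\{0,1\}$. The generators are the \emph{plain letters}
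$\sx_i,\sx'_i$ (of type $\sx$) and $\sy_i,\sy'_i$ (of type $\sy$), the \emph{heads}
$\sh_i,\sg_i^\varepsilon,\sk_i^\varepsilon$, and the \emph{trail letters} $\sff_{i,1},\dots,\sff_{i,4}$.
The \emph{commutation relations} say that each letter of type $\sy$ commutes with each letter of type $\sx$.
By themselves they present a product $Q$ of two free monoids on the plain letters. For the other relations,
let $(\sa,\sbb)$ stand for $(\sy,\sx)$ if $i$ is even and for $(\sx,\sy)$ if $i$ is odd, and put
$j=i+\varepsilon$. We impose the \emph{reading relations}
\begin{equation}\label{eq:read}
\sh_j\sa_j=\sff_{i,1}\sg_i^\varepsilon,\quad
\sg_i^\varepsilon\sa_j=\sff_{i,2}\sg_i^\varepsilon,\quad
\sg_i^\varepsilon\sa'_j=\sff_{i,3}\sk_i^\varepsilon,\quad
\sk_i^\varepsilon\sbb_j=\sff_{i,4}\sk_i^\varepsilon
\end{equation}
and the \emph{turning relations}
\begin{equation}\label{eq:turn}
\sk_i^0\sbb'_i=\sk_i^1\sbb'_{i+1}.
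\end{equation}
Using \eqref{eq:read} with $\varepsilon=0$, then \eqref{eq:turn}, and then \eqref{eq:read} backwards with
$\varepsilon=1$, we obtain for $m\ge1$ a derivation
\[
\sh_i\,\sa_i^m\sa'_i\,\sbb_i^n\sbb'_i\longrightarrow
\sh_{i+1}\,\sa_{i+1}^m\sa'_{i+1}\,\sbb_{i+1}^n\sbb'_{i+1},
\]
which we call \emph{pass $i$}. For $m,n\ge1$, let $\gamma_{m,n}$ be the loop at
$\sh_0\sy_0^m\sy'_0\sx_0^n\sx'_0$ which performs passes $0,1,2,3$ in turn, and after each pass commutes the
letters of one type past those of the other.

\begin{lemma}\label{lem:cycles}
The loops $\gamma_{m,n}$ form a sufficient set, and $P$ is cancellative.
\end{lemma}
\begin{proof}
Call the gap between two adjacent letters a \emph{wall} if the left letter is not a trail letter and the
right letter is not plain. No side of a relation contains a wall or ends in a trail letter, and the two
sides of a relation either both begin with a plain letter or both do not. So derivations preserve the
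positions of the walls and rewrite the pieces between them independently. It therefore suffices, for both
assertions, to consider words without walls. Such a word consists of a word $u$ in the trail letters, at most
one head $h$, and a word in the plain letters with some value $q\in Q$.

The Artin--Tits monoid $Q$ has no spherical triples, so by Corollary~\ref{cor:artin} every loop of
commutations is satisfied. Since $Q$ is cancellative, this deals with words which have no head. For the
others, form a graph $K$ whose vertices are the triples $(u,h,q)$. Give it an edge from $(u,h,\ell q)$ to its
\emph{child} $(uf,h',q)$ for each reading relation $h\ell=fh'$, and a \emph{turning edge} from $(u,h,\ell q)$
to $(u,h',\ell'q)$ for each turning relation $h\ell=h'\ell'$. In any system, commutations canonically
identify the sets $E(w)$ for the words $w$ over a given vertex of $K$. By \eqref{eq:interchange}, each edge of
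$K$ gives a well-defined bijection between the resulting sets. So to verify associativity it is enough to
check the cycles of $K$.

A vertex with head $\sh_j$ has no parent, no turning edge and at most two children. Any other vertex has at
most one parent, and at most one further edge, which is determined by the first letter of the appropriate
type in $q$. Call the vertices of a component with shortest $u$ its \emph{base vertices}. There are two kinds
of component.

(a) A component with no turning edge consists of one base vertex and at most two chains of descendants. If
there are two, then the base has head $\sh_j$, and the chains use \eqref{eq:read} with
$(i,\varepsilon)=(j,0)$ and $(j-1,1)$ respectively.

(b) Suppose that there is a turning edge, given by \eqref{eq:turn}. Passing to parents for as long as
possible from its two ends removes the same trail letters on each side. We obtain an arc with ends
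$(u,h,w_iq)$ and $(u,h',w_{i+1}q)$, where $h\ne h'$ and $w_i,w_{i+1}$ differ only in their subscripts. The
last letter of each type which occurs in $w_i$ is primed. If $h\neq\sh_i$, this arc is the whole component.
Otherwise $w_i=\sy_i^m\sy'_i\sx_i^n\sx'_i$ in $Q$. If $mn=0$, then neither end has a second child, and again
the arc is the whole component. If $m,n\ge1$, then the component is a cycle of four such arcs, and is the
image of a loop $u\gamma_{m,n}b$.

This proves the first assertion. For the second, we check that two words over one component which have the
same first or last letter are joined by a derivation which does not involve that letter. If the base vertices
have $u\ne\emptyset$, then the first letter is never rewritten. Otherwise the base vertices have distinct
heads, and on each of the remaining chains or arcs the first letter is an untouched trail letter, which is
different for different chains or arcs. This gives left cancellation.

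A word ends in a head only when $q=1$. This occurs only in case (a), at an isolated vertex or at the far end
of a chain, and the two chains have different heads. For words ending in a plain letter, follow the last
letter of that type. In case (a) it is untouched until it is read, and then no letter of that type remains.
In case (b), either it is never touched, or it is a primed letter whose subscript is different at each base
vertex; it then occurs with that subscript exactly on the stretch around that base vertex along which it is
untouched. This gives right cancellation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
A \emph{tag system} consists of a finite alphabet $A$ and a map $g:A\to A^*$. One step replaces a word $abu$,
where $a,b\in A$, by $ug(a)$, and the system halts on reaching a word of length less than two. It is
undecidable whether a given tag system halts on a given word $w$ \cite{CM,Wang}. We may assume that
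$|w|\ge2$. We construct a system which is associative if and only if the tag system does not halt on $w$.

Let $X=A\sqcup\{\square,\blacksquare\}$. Let $Y$ consist of distinct symbols $\iota$, $\lan a\ran$,
$\lan a,b,l\ran$ for $0\le l\le|g(a)|$, and $\lan l\ran$ for $0\le l\le|w|$, where $a,b\in A$. For
$a,b,e\in A$ and all $l$ for which the expressions make sense, put
\begin{align*}
(\iota,\blacksquare)&\mapsto(\blacksquare,\iota), &
(\iota,a)&\mapsto(\blacksquare,\lan a\ran),\\
(\lan a\ran,\square)&\mapsto(\square,\lan a\ran), &
(\lan a\ran,b)&\mapsto(\blacksquare,\lan a,b,0\ran),\\
(\lan a,b,0\ran,e)&\mapsto(e,\lan a,b,0\ran), &
(\lan a,b,l-1\ran,\square)&\mapsto(g(a)_l,\lan a,b,l\ran),\\
(\lan l-1\ran,\square)&\mapsto(w_l,\lan l\ran), &
(\eta,\square)&\mapsto(\square,\eta),
\end{align*}
where in the last rule $\eta$ is $\lan|w|\ran$ or some $\lan a,b,|g(a)|\ran$. This partial map is injective,
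so it extends to a bijection $\Theta:Y\times X\to X\times Y$. Using $\Theta$, we can push an element of $Y$
from left to right through a string over $X$. Pushing $\lan0\ran$ through $\square\square\dots$ gives
$w\square\square\dots$. Pushing $\iota$ through $\blacksquare^ju\square\square\dots$ gives
$\blacksquare^{j+2}u'\square\square\dots$ if one step of the tag system takes $u$ to $u'$, and gives
$\blacksquare^{j+1}\square\square\dots$ if $|u|=1$. An initial segment of the output depends only on the
corresponding segment of the input. So the tag system halts on $w$ if and only if there are $m,n\ge1$ such
that
\begin{equation}\label{eq:halts}
\text{pushing $\lan0\ran$ and then $m$ copies of $\iota$ through $\square^{n+1}$ gives
$\blacksquare^n\square$.}
\end{equation}

Let $Z=\{1,2,3\}$, and let $E$ have one vertex. Its edges of each colour of type $\sx$ are a copy of
$X\times Z^2$, those of each colour of type $\sy$ are a copy of $Y\times Z^2$, and those of each head colour
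are a copy of $Z$. Each trail letter has a copy of the edge set of the plain letter which it replaces in
\eqref{eq:read}. We call the coordinates in $X$ or $Y$ \emph{symbols} and those in $Z$ \emph{registers}, and
we call the two registers in $Z^2$ even and odd. For even $i$, the \emph{acceptable} symbols on the letters
$\sy,\sy',\sx,\sx'$ are $\iota,\lan0\ran,\square,\square$ respectively. For odd $i$, they are $\blacksquare$
on $\sx$ and $\square$ on $\sx'$, and every symbol is acceptable on $\sy$ and $\sy'$.

The cells for the commutation relations apply $\Theta$ to the symbols, and each letter keeps its registers.
The cells for \eqref{eq:read} copy the data of the plain letter to the trail letter and that of the old head
to the new head; but if the symbol is not acceptable, they first exchange the register of the head with the
register of the letter which has the parity of $i$. These cells do not depend on $\varepsilon$. The cell for
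\eqref{eq:turn} copies all the data, and if the symbol is acceptable it applies a transposition $\tau_i$ to
the register of the head. Here $\tau_i=(1\ 2)$ for even $i$ and $\tau_i=(2\ 3)$ for odd $i$. This is a finite
system with no sources, and it is computable from $g$ and $w$.

The second half of pass $i$ undoes the exchanges made in the first half. So the pass changes no symbols, and
it changes nothing at all if the symbol on its final letter is not acceptable. Otherwise it applies $\tau_i$
to exactly one register. This is the register of the head if all symbols are acceptable, and is otherwise the
register with the parity of $i$ on the last letter whose symbol is not acceptable.

Now follow a path around $\gamma_{m,n}$. Passes $0$ and $2$ see the original symbols, and act on the registers
by the same map $U$. Passes $1$ and $3$ see the symbols obtained by pushing, and act by the same map $V$. The
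symbols return to their original values, and the registers undergo $(VU)^2$. We have $U^2=V^2=1$, and $U$ and
$V$ commute unless both act on the register of the head, in which case $VU$ has order three. Both act on that
register exactly when the original symbols are $\iota^m\lan0\ran\square^{n+1}$ and \eqref{eq:halts} holds. So
$\gamma_{m,n}$ is satisfied if and only if \eqref{eq:halts} fails. By Lemma~\ref{lem:cycles} and
Theorem~\ref{thm:structure}, the system is the skeleton of a $P$-graph if and only if the tag system does not
halt on $w$. A finite sufficient set for these systems would give an algorithm, so there is none.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:criterion} describes the sufficient sets for systems with no sources, and
Theorem~\ref{thm:wf} describes them for row-finite systems over, for example, finite homogeneous
presentations. We do not have a comparable description when both restrictions are imposed. Nor do we know
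whether the monoid in Theorem~\ref{thm:undecidable} can be chosen to embed in a group.
\end{rmk}

\end{document}
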